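\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\newcommand{\pocn}{\mathbin{\widehat\odot}}
\newcommand{\tim}{\rightthreetimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Discr}{{\operatorname{\mathsf{Discr--}}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\sD}{\mathsf D}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\fl}{\mathsf{flat}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathfrak R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fI}{\mathfrak I}
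\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\rK}{\mathscr K}
\newcommand{\rL}{\mathscr L}
\newcommand{\rM}{\mathscr M}
\newcommand{\rN}{\mathscr N}
\newcommand{\rP}{\mathscr P}
\newcommand{\rQ}{\mathscr Q}
\newcommand{\rU}{\mathscr U}
\newcommand{\rV}{\mathscr V}
\newcommand{\g}{\mathfrak g}
\newcommand{\boC}{\mathbb C}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Govorov--Lazard problem for contramodules]
{The Govorov--Lazard problem and periodicity theorems
for flat contramodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We answer in the negative the question whether the Govorov--Lazard
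theorem holds for contramodules over right linear topological rings
with a countable base of neighborhoods of zero.
 Over a certain commutative domain of this kind, there is a flat
contramodule which is not a directed colimit of projective ones, nor
a direct summand of such a colimit.
 On the other hand, we show that all flat contramodules are directed
colimits of countably generated free ones under a finiteness condition
that covers topologically coherent rings, the Virasoro and affine
Kac--Moody algebras, and $p$-adic groups.
 Finitely generated projectives do not suffice even for
the infinite-dimensional complex affine space.
 For every ring with a countable base, we show that the first syzygies
of flat contramodules are directed colimits of projectives, and prove
the flat and projective periodicity theorem and the cotorsion
periodicity theorem, assuming neither coherence nor a base of
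two-sided ideals.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Two basic results relate flat modules to projective ones.
 The theorem of Govorov~\cite{Gov} and Lazard~\cite{Laz} says that every
flat module is a directed colimit of finitely generated free modules.
 The \emph{flat and projective periodicity theorem} of
Benson--Goodearl~\cite[Theorem~2.5]{BG} and
Neeman~\cite[Theorem~8.6]{Neem} says, in its full form, that a complex
of flat modules is acyclic with flat cocycles if and only if all
morphisms into it from complexes of projective modules are homotopic
to zero.
 A companion of the second result is the \emph{cotorsion periodicity
theorem} of Bazzoni, Cort\'es-Izurdiaga, and Estrada~\cite{BCE}.

 All three statements make sense for contramodules over a complete,
separated topological ring $\R$ in which open right ideals form a base
of neighborhoods of zero.
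 The theory of flat contramodules was developed by Positselski and
Rosick\'y~\cite{PR} for rings where this base can be chosen countable,
and we work under that assumption.

 Directed colimits of projective contramodules are flat.
 The question whether the converse holds is raised by Positselski and
\v S\v tov\'\i\v cek in~\cite{PS3}, and in their paper with
Bazzoni~\cite{BPS}.
 Positselski, P\v r\'\i hoda, and Trlifaj~\cite{PPT} divide
the Govorov--Lazard theorem into two assertions:
\begin{itemize}
\item[(GL1)] every flat contramodule is a directed colimit of projective
contramodules;
\item[(GL2)] every directed colimit of projective contramodules is
a directed colimit of finitely generated projective contramodules.
\end{itemize}
 They show that the theorem can fail when there is no countable
base~\cite[Section~10 and Example~13.4]{PPT}.
 It holds for the adic completions of commutative Noetherian rings, over
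which flat contramodules are flat modules~\cite{Prev,Yek}.
 The general case of a countable base is recorded as an open question
in~\cite[Section~10]{Pflcc}.

 As to periodicity, Positselski~\cite{Pflcc,Pbc} proved both
the theorems for rings with a countable base of \emph{two-sided} ideals.
 For one-sided ideals, Positselski and \v S\v tov\'\i\v cek~\cite{PS}
obtained the flat and projective periodicity when $\R$ is
\emph{topologically right coherent}.
 They deduce it from compact generation of the contraderived category,
a property that may fail without coherence even for discrete
rings~\cite[Example~7.16]{Neem}.

 In this paper we settle the Govorov--Lazard question and
the periodicity questions for rings with a countable base.
 Our main result is that \emph{assertion \textup{(GL1)} is false}, even
for commutative rings.
 Theorem~\ref{main-counterexample} exhibits a flat contramodule which is
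not a direct summand of any directed colimit of projective
contramodules, whatever their size.

 Nevertheless, \emph{\textup{(GL1)} is true for the principal classes of
examples}.
 We introduce a condition on small open right ideals, called
\emph{pseudo-coherence at zero}, and prove in
Theorem~\ref{govorov-lazard} that under this condition every flat
contramodule is a directed colimit of countably generated free ones.
 The condition holds for all discrete rings, for the topologically
coherent rings of~\cite{PS}, for weakly proregular adic completions,
for the completed enveloping algebras of the Virasoro and affine
Kac--Moody algebras, and for the completed group algebras of $p$-adic
groups.
 Countable generation cannot be improved to finite generation:
\emph{\textup{(GL2)} fails} over the topologically coherent ring
$\varprojlim_n\boC[x_1,\dotsc,x_n]$
(Theorem~\ref{affine-space}).

 Over an arbitrary ring with a countable base, the failure of~(GL1)
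disappears after one step of a resolution.
 The kernel of an epimorphism from a free contramodule onto a flat one
is always an $\aleph_1$-filtered colimit of countably generated free
contramodules (Theorem~\ref{syzygy-theorem}).
 With this substitute at hand, we prove \emph{the full form of the flat
and projective periodicity theorem and the cotorsion periodicity
theorem for all rings with a countable base}
(Theorems~\ref{flat-projective-periodicity}
and~\ref{cotorsion-periodicity}).
 In particular, the triangulated equivalences
$$
 \Hot(\R\Contra_\proj)\simeq\sD(\R\Contra_\fl)\simeq
 \sD^\bctr(\R\Contra)
$$
of~\cite[Corollary~11.4]{PS} do not depend on coherence.

 Here is an outline of the techniques and their sources.
 We rely on the Pontryagin duality and the pro-contratensor product
as set up in~\cite{PS}.
 The positive answer to~(GL1) is obtained by building the dual diagram of
topological modules, indexed by finite sets as in Lazard's proof, and
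subject to a fibrancy condition of Reedy type in which open maps serve
as fibrations.
 The counterexample is a universal one.
 It uses a free set argument at the cardinal~$\aleph_2$, a device
familiar from Wehrung's work on nonrepresentability problems~\cite{Weh}.
 The theorem on syzygies comes from iterating an approximate version of
Villamayor's flatness criterion.

\Section{Preliminaries on Contramodules and Topological Modules}

 Details on the material of this section can be found
in~\cite[Sections~4--6]{PS}.
 None of the results quoted here uses coherence.

 Throughout the paper, $\R$ is a complete, separated topological ring
with a base of neighborhoods of zero consisting of open right ideals
$\fI_0\supset\fI_1\supset\fI_2\supset\dotsb$.
 For a set $X$, let $\R[[X]]$ be the set of formal sums
$\sum_{x\in X}r_xx$ whose coefficients converge to zero in~$\R$.
 Such a sum has at most countably many nonzero terms.
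 A (left) \emph{contramodule} is an algebra over the monad
$X\longmapsto\R[[X]]$.
 The category $\R\Contra$ is abelian and locally $\aleph_1$-presentable,
and $\R$ is an $\aleph_1$-presentable projective generator.
 Its groups of morphisms are denoted by $\Hom^\R$.
 The projective objects are the direct summands of the \emph{free}
contramodules $\R[[X]]$.
 For an open right ideal $\fI$, the subgroup $\fI\tim\fP\subset\fP$
consists of the infinite sums with coefficients in~$\fI$; in particular,
$\fI\tim\R[[X]]=\fI[[X]]$.

 Let $\Discr\R$ be the category of discrete right $\R$-modules.
 For $\N\in\Discr\R$, the \emph{contratensor product} $\N\ocn\fP$ is
the quotient of $\N\ot_\R\fP$ by the relations
$b\ot\sum_jr_jp_j=\sum_jbr_j\ot p_j$.
 It preserves colimits in each argument, and
$$
 \N\ocn\R[[X]]=\N^{(X)},\qquad (\R/\fI)\ocn\fP=\fP/(\fI\tim\fP).
$$
 A contramodule $\fF$ is \emph{flat} if ${-}\ocn\fF$ is exact.
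 Projective contramodules are flat, and flatness is preserved by
directed colimits.
 We call a complex of flat contramodules \emph{pure acyclic} if it is
acyclic and its contramodules of cocycles are flat.

\begin{lem} \label{flat-basics}
\textup{(a)} For every flat contramodule $\fF$, one has\/
$\fF=\varprojlim_n\fF/(\fI_n\tim\fF)$. \par
\textup{(b)} If\/ $0\to\fK\to\fG\to\fF\to0$ is exact and\/ $\fG$, $\fF$
are flat, then $\fK$ is flat, and the functors $\N\ocn{-}$ keep
the sequence exact. \par
\textup{(c)} A complex of flat contramodules\/ $\fF^\bu$ is pure acyclic
if and only if $\N\ocn\fF^\bu$ is acyclic for all $\N\in\Discr\R$.
\end{lem}

\begin{proof}
 See~\cite[Lemmas~8.3, 9.1, 9.2(a), and Proposition~9.4(a)]{PS}.
 Parts~(a) and~(b) go back to~\cite[Section~6]{PR}.
\end{proof}

 By a \emph{topological module} we mean a complete, separated
topological right $\R$-module with a countable base of neighborhoods of
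zero formed by submodules.
 Morphisms are continuous, and finite limits are computed on
the underlying topological groups.
 Topological modules form an exact category whose admissible
epimorphisms are the open surjections.
 It is equivalent to the category of strict objects (towers of
epimorphisms) in the abelian category $\Pro_\omega(\Discr\R)$ of
countably indexed pro-objects, with the inherited exact
structure~\cite[Section~5]{PS}.
 For a countable set $X$, a morphism $\R^X\to\rM$ is the same as
an $X$-indexed family converging to zero in~$\rM$.
 Such families lift along open surjections, so $\R^X$ is projective.

 The \emph{pro-contratensor product} is defined by
$\rM\pocn\fP=\varprojlim_\rU\bigl((\rM/\rU)\ocn\fP\bigr)$, where $\rU$
runs over the open submodules of~$\rM$.

\begin{lem} \label{duality}
\textup{(a)} The functor\/ $\fP\longmapsto\fP^\vee=\Hom^\R(\fP,\R)$ is
an anti-equivalence between the free contramodules\/ $\R[[X]]$ and
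the topological modules\/ $\R^X$, for countable sets~$X$. \par
\textup{(b)} For such\/ $\fP$ and any flat contramodule\/ $\fF$, there
is a natural isomorphism\/ $\Hom^\R(\fP,\fF)\simeq\fP^\vee\pocn\fF$. \par
\textup{(c)} For flat\/ $\fF$, the functor ${-}\pocn\fF$ takes
admissible short exact sequences of topological modules to exact
sequences.
\end{lem}

\begin{proof}
 See~\cite[Corollary~6.4, Proposition~6.8, and Lemma~6.6]{PS}.
\end{proof}

 A complex of contramodules $\fM^\bu$ is \emph{contraacyclic} if
$\Hom^\R(\fP^\bu,\fM^\bu)$ is acyclic for every complex of projective
contramodules~$\fP^\bu$.
 The \emph{contraderived category} $\sD^\bctr(\R\Contra)$ is the Verdier
quotient of the homotopy category $\Hot(\R\Contra)$ by these complexes.

\begin{lem} \label{contraderived-basics}
\textup{(a)} The functor\/ $\Hot(\R\Contra_\proj)\to\sD^\bctr(\R\Contra)$
is an equivalence.
 Every complex receives a morphism with a contraacyclic cone from
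a complex of projective contramodules. \par
\textup{(b)} The bounded below complexes of countably generated free
contramodules generate\/ $\Hot(\R\Contra_\proj)$ as a triangulated
category with coproducts.
\end{lem}

\begin{proof}
 These are cases of~\cite[Corollary~7.4]{PS4}
and~\cite[Proposition~4.9]{SaoSt}; see~\cite[Theorem~8.1 and
Proposition~11.1]{PS}.
\end{proof}

\Section{Open Morphisms and Pseudo-Coherence at Zero}

 In this section and the next one, $\kappa$~is either $\aleph_0$
or~$\aleph_1$.
 The topological modules $\R^X$ with $|X|<\kappa$ are called
\emph{standard}.
 A morphism of topological modules is \emph{open} if it takes open
submodules to open submodules.
 It need not be surjective; for instance, every morphism into a discrete
module is open.
 Compositions and base changes of open morphisms are open.

 The following definition is modelled on pseudo-coherence in the sense
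of~\cite[Expos\'e~I]{SGA6}.
 Every topological module has \emph{type}~$-1$.
 For $n\ge0$, a module $\rM$ has \emph{type}~$n$ if there is an open
morphism from a standard module to $\rM$ whose kernel has type $n-1$.
 A module has \emph{type}~$\infty$ if it has type~$n$ for all~$n$.
 We say that $\R$ is \emph{$\kappa$-pseudo-coherent at zero} if open
right ideals of type~$\infty$ form a base of neighborhoods of zero.

 Discrete modules and standard modules have type~$\infty$.
 Finite direct sums preserve types, and a module with an open submodule
of type~$n$ has type~$n$.
 Consequently, if $\R$ is $\kappa$-pseudo-coherent at zero, then every
open submodule of a standard module $\R^X$ has type~$\infty$.
 Indeed, it contains $\fI^Y\oplus\R^{X\setminus Y}$ for a finite set
$Y\subset X$ and an open right ideal $\fI$ of type~$\infty$.

\begin{lem} \label{types-lemma}
 Let\/ $\R$ be $\kappa$-pseudo-coherent at zero, and let
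$f\colon\rM\to\rN$ be an open morphism with kernel~$\rK$. \par
\textup{(a)} If $\rK$ and $\rN$ have type~$n$, then so does~$\rM$.
 In particular, open submodules inherit types. \par
\textup{(b)} If $\rM$ and $\rN$ have type~$\infty$, then so does~$\rK$.
\end{lem}

\begin{proof}
 We begin with two observations.
 An open morphism $g\colon\rL\to\rM$ restricts to an open morphism
$\ker(fg)\to\ker(f)$ with kernel $\ker(g)$.
 So part~(a) for a given~$n$ implies the following assertion:
\begin{itemize}
\item[$(*_n)$] if two composable open morphisms have kernels of
type~$n$, then so does their composition.
\end{itemize}
 Next, suppose that $f$~is surjective, and let $p\colon\rP\to\rN$ be
an open morphism from a standard module.
 Then $p$~lifts to $\rM$, so $\rM\times_\rN\rP\simeq\rK\oplus\rP$.
 The projection $\tilde p\colon\rK\oplus\rP\to\rM$ is open, and its
kernel is isomorphic to $\ker(p)$.

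 Part~(a): we use induction, the case $n=-1$ being empty.
 Let us first check that an open submodule $\rU\subset\rN$ has type~$n$.
 Choose an open morphism $p\colon\rP\to\rN$ from a standard module with
kernel of type $n-1$.
 The module $p^{-1}(\rU)$ has type~$\infty$, so it receives an open
morphism from a standard module $\rP'$ with kernel of type $n-1$.
 It remains to apply $(*_{n-1})$ to $\rP'\to p^{-1}(\rU)\to\rU$.

 Replacing $\rN$ by the image of~$f$, we may now assume that $f$~is
surjective.
 Choose open morphisms $p\colon\rP\to\rN$ and $q\colon\rQ\to\rK$ from
standard modules, with kernels of type $n-1$.
 Then $(*_{n-1})$ applies to the composition
$\tilde p\circ(q\oplus1)\colon\rQ\oplus\rP\to\rM$.

 Part~(b): by part~(a), we may assume that $f$~is surjective.
 Given $n\ge0$, choose $p\colon\rP\to\rN$ as above with kernel of
type~$n$.
 Part~(a), applied to~$\tilde p$, shows that $\rK\oplus\rP$ has
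type~$n$.
 Choose an open morphism $\rQ\to\rK\oplus\rP$ from a standard module
with kernel of type $n-1$, and apply $(*_{n-1})$ to its composition with
the projection onto~$\rK$.
\end{proof}

\begin{lem} \label{criterion}
 Let\/ $\dotsb\to\rP^{-2}\to\rP^{-1}\to\rP^0=\R\to0$ be a complex of
standard modules.
 Suppose that its cohomology objects, computed in\/
$\Pro_\omega(\Discr\R)$, belong to\/ $\Discr\R$.
 Then $H^0=\R/\fI$ for an open right ideal\/ $\fI$ of type~$\infty$.
\end{lem}

\begin{proof}
 Strict pro-objects are closed under quotients and
extensions~\cite[Proposition~1.6(b)]{PS}.
 Hence the coboundaries $\mathscr B^i$ and the cocycles $\mathscr Z^i$
are strict, and can be viewed as topological modules.
 Each map $\rP^{i-1}\to\mathscr B^i$ is an open surjection with kernel
$\mathscr Z^{i-1}$, and $\mathscr B^i$ is open in~$\mathscr Z^i$.
 By induction on~$n$, all of these modules have type~$n$.
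 Take $\fI=\mathscr B^0$.
\end{proof}

\begin{exs} \label{examples}
 (1)~Any discrete ring is $\aleph_0$-pseudo-coherent at zero, since
the zero ideal is open.

 (2)~Let $\R$ be topologically right coherent, that is, let $\Discr\R$
be locally coherent.
 The open right ideals $\fI$ with coherent $\R/\fI$ form a base, and
they are pro-coherent topological modules.
 By~\cite[Proposition~7.6]{PS}, every pro-coherent module is
an admissible quotient of a countable power of $\R$ by a pro-coherent
submodule.
 So $\R$ is $\aleph_1$-pseudo-coherent at zero.

 (3)~Let $\R=\varprojlim_nR/I^n$, where $R$ is commutative and
$I=(t_1,\dotsc,t_r)$.
 Let $K_n$ be the Koszul complex on $t_1^n,\dotsc,t_r^n$.
 Assume that $I$ is \emph{weakly proregular}, meaning that the towers
$(H^i(K_n))_n$ are pro-zero for $i<0$.
 For a fixed~$m$, the complex of pro-objects $(K_m\ot_RR/I^n)_n$ then has
the same cohomology as $(K_m\ot_RK_n)_n$.
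 The latter cohomology is the constant pro-object $H^*(K_m)$, because
each~$t_i^m$ acts on $K_m$ by a map homotopic to zero.
 Applying Lemma~\ref{criterion} to $K_m\ot_R\R$, we see that $\R$ is
$\aleph_0$-pseudo-coherent at zero.

 (4)~Let $\g$ be a topological Lie algebra over a field~$k$ with a base
of open subalgebras $\g_0\supset\g_1\supset\dotsb$, each an ideal of
finite codimension in~$\g_0$.
 The Virasoro and affine Kac--Moody algebras are of this form.
 Let $\R$ be the completed enveloping algebra, with
$\R/\fI_m=U(\g)/\g_mU(\g)$.
 For $m\ge n$, the left $U(\g_n/\g_m)$-module $\R/\fI_m$ is free by
the Poincar\'e--Birkhoff--Witt theorem.
 Hence the Chevalley--Eilenberg complex
$\bigwedge^\bu(\g_n/\g_m)\ot_k\R/\fI_m$ is a resolution of $\R/\fI_n$.
 The limit over~$m$ is a complex of countable powers of~$\R$.
 By Lemma~\ref{criterion}, the ring $\R$ is $\aleph_1$-pseudo-coherent
at zero.

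 (5)~Let $G$ be a locally profinite group with a base of compact open
subgroups $G_0\supset G_1\supset\dotsb$, all normal in~$G_0$.
 The discrete modules over $\R=\varprojlim_mk[G_m\backslash G]$ are
the smooth representations of~$G$.
 The argument of~(4) applies, using the bar complexes of the finite
groups $G_n/G_m$ with coefficients in the free modules
$k[G_m\backslash G]$.
\end{exs}

\Section{Flat Contramodules as Directed Colimits of Free Ones}

\begin{lem} \label{lifting-lemma}
 Let\/ $\fF$ be a flat contramodule. \par
\textup{(a)} The functor ${-}\pocn\fF$ preserves the kernels of open
morphisms. \par
\textup{(b)} Let $\rM$ have type~$0$, and let $f\in\rM\pocn\fF$.
 Then there is an open morphism $\rP\to\rM$ from a standard module
such that $f$~lifts to $\rP\pocn\fF$.
\end{lem}

\begin{proof}
 An open morphism is an admissible epimorphism followed by the inclusion
of an open submodule, which is an admissible monomorphism.
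 So part~(a) follows from Lemma~\ref{duality}(c).

 For part~(b), choose an open morphism $\rP_0\to\rM$ from a standard
module, and let $\rU$ be its image.
 The image of~$f$ in $(\rM/\rU)\ocn\fF$ is a finite sum
$\sum_{j=1}^r\overline{m}_j\ot f_j$ with $m_j\in\rM$.
 The elements~$m_j$ extend our morphism to an open morphism
$\rP_0\oplus\R^r\to\rM$, with an image~$\rU'$.
 Now $f$~vanishes in $(\rM/\rU')\ocn\fF$, and it lifts by
Lemma~\ref{duality}(c).
\end{proof}

\begin{thm} \label{govorov-lazard}
 Let\/ $\R$ be $\kappa$-pseudo-coherent at zero.
 Then every flat left\/ $\R$-contramodule is a directed colimit of free
contramodules with less than~$\kappa$ generators.

 In particular, over a topologically right coherent ring with
a countable base, the flat contramodules are exactly the directed
colimits of countably generated free contramodules.
\end{thm}

\begin{proof}
 Fix a flat contramodule~$\fF$.
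 Let $\Sigma$ be a collection of finite sets closed under passage to
subsets.
 By a \emph{system on $\Sigma$} we mean a commutative diagram of standard
modules $\rP_w\to\rP_u$, \ $u\subset w\in\Sigma$, together with
compatible elements $f_u\in\rP_u\pocn\fF$, such that the morphism
$$
 \rP_w\rarrow\rM_w=\varprojlim\nolimits_{u\subsetneq w}\rP_u
$$
is open for every $w\in\Sigma$.
 By Lemma~\ref{duality}, a system determines a diagram of free
contramodules $\fP_u\to\fP_w$ with $\fP_u^\vee=\rP_u$, and compatible
morphisms $f_u\colon\fP_u\to\fF$.

 We claim that, for a system on a \emph{finite} collection $\Sigma$,
the module $\rL_\Sigma=\varprojlim_{u\in\Sigma}\rP_u$ has type~$\infty$,
and
\begin{equation} \label{limit-preserved}
 \rL_\Sigma\pocn\fF=\varprojlim\nolimits_{u\in\Sigma}(\rP_u\pocn\fF).
\end{equation}
 This is clear when $\Sigma$ is empty.
 Otherwise, pick a maximal $w\in\Sigma$ and put
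$\Sigma'=\Sigma\setminus\{w\}$.
 By induction on the size of $\Sigma$, the claim holds for
$\rL_{\Sigma'}$ and for~$\rM_w$.
 The module $\rL_\Sigma=\rL_{\Sigma'}\times_{\rM_w}\rP_w$ is the kernel
of an open morphism $\rL_{\Sigma'}\oplus\rP_w\to\rM_w$.
 So the claim follows from Lemmas~\ref{types-lemma}(b)
and~\ref{lifting-lemma}(a).

 Now we construct sets $X_0\subset X_1\subset\dotsb$ and systems on
the collections of all their finite subsets, each system extending
the previous one.
 Let $X_0$ be the underlying set of~$\fF$.
 Put $\rP_u=\R^u$, with the projections as transition maps, and let
$f_u\colon\R[[u]]\to\fF$ be induced by the inclusion of~$u$.
 This is a system, because $\rM_w=0$ for $|w|\le1$ and $\rM_w=\rP_w$
for $|w|\ge2$.

 Suppose that the system for $X_k$ has been constructed.
 Let $T_k$ be the set of all triples $(u,n,p)$, where $u\subset X_k$ is
finite, $n\ge0$, and $p\in\fP_u$ satisfies $f_u(p)\in\fI_n\tim\fF$.
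 Put $X_{k+1}=X_k\sqcup T_k$.
 We define $\rP_w$ and~$f_w$ for the finite subsets $w\subset X_{k+1}$
not contained in $X_k$ by induction on~$|w|$.
 According to the claim, $\rM_w$ has type~$\infty$, and the family
$(f_u)_{u\subsetneq w}$ is an element $f\in\rM_w\pocn\fF$.
 Every triple $(u,n,p)\in w\cap T_k$ with $u\subset w$ satisfies
$u\ne w$, and provides a morphism
\begin{equation} \label{task}
 \rM_w\rarrow\rP_u\rarrow\R\rarrow\R/\fI_n,
\end{equation}
where the middle arrow is the evaluation at~$p$.
 By the naturality in Lemma~\ref{duality}(b), this morphism takes~$f$ to
the class of $f_u(p)$ in $\fF/(\fI_n\tim\fF)$, which is zero.

 Let $\rU_w\subset\rM_w$ be the common kernel of the finitely many
morphisms~\eqref{task}.
 This is an open submodule, so it has type~$\infty$.
 By Lemma~\ref{lifting-lemma}(a), we have $f\in\rU_w\pocn\fF$.
 Lemma~\ref{lifting-lemma}(b) provides an open morphism $\rP_w\to\rU_w$
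from a standard module and a lifting $f_w$ of~$f$.
 The composition $\rP_w\to\rM_w$ is open, as required.

 Let $\fG=\varinjlim_u\fP_u$, where $u$~runs over the finite subsets of
$\bigcup_kX_k$.
 For every~$n$, the morphism $\fG\to\fF$ induces a map
$$
 \fG/(\fI_n\tim\fG)=\varinjlim\nolimits_u\fP_u/(\fI_n\tim\fP_u)
 \rarrow\fF/(\fI_n\tim\fF).
$$
 It is surjective by the choice of~$X_0$.
 If $p\in\fP_u$ represents an element of its kernel, then
$\tau=(u,n,p)$ belongs to $T_k$ for some~$k$.
 Put $w=u\cup\{\tau\}$.
 By construction, every morphism $\fP_w\to\R$ takes the image of~$p$
into~$\fI_n$.
 As $\fP_w$ is free, this image lies in $\fI_n\tim\fP_w$.
 Hence our map is also injective.
 Both $\fG$ and $\fF$ are flat, so $\fG\to\fF$ is an isomorphism by
Lemma~\ref{flat-basics}(a).
\end{proof}

 For a discrete ring and $\kappa=\aleph_0$, this is the classical
Govorov--Lazard theorem.

\Section{Finitely Generated Projectives Do Not Suffice}

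 Put $R_n=\boC[z,x_1,\dotsc,x_n]$ for $n\ge0$, and let
$\R=\varprojlim_nR_n$, where the map $R_n\to R_{n-1}$ takes~$x_n$ to
zero.
 This is the ring of functions on the ind-scheme
$\mathbb A_\boC^\infty$.
 It is topologically coherent~\cite[Example~7.2]{PS}, so it
satisfies~(GL1) by Theorem~\ref{govorov-lazard}.
 Put $\fI_n=\ker(\R\to R_n)$.

\begin{thm} \label{affine-space}
 Let\/ $\fF$ be the\/ $\R$-contramodule with the generators $g$, \
$g_\lambda$ for $\lambda\in\boC$, and $h_j$ for $j\ge1$, and
the relations
$$
 (z-\lambda)g_\lambda=g+e^\lambda\sum\nolimits_{j\ge1}x_jh_j,
 \qquad\lambda\in\boC.
$$
 Then\/ $\fF$ is flat, but it is not a directed colimit of finitely
generated projective contramodules.
 So\/ \textup{(GL2)} fails for\/~$\R$.
\end{thm}

\begin{proof}
 The $R_n$-module $F_n=R_n\ocn\fF$ has the same presentation, with
the sum restricted to $j\le n$.
 The relations remain linearly independent modulo the generators~$h_j$.
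 Therefore, $F_n$ is an extension of $R_n\ot_{\boC[z]}M$ by a free
module, where $M\subset\boC(z)$ is the $\boC[z]$-submodule spanned by
all $(z-\lambda)^{-1}$.
 The module $M$ is torsion-free, so $F_n$ is flat.
 Since every discrete $\R$-module is the union of its submodules
annihilated by~$\fI_n$, it follows that $\fF$ is flat.

 Suppose that $\fF=\varinjlim_i\fP_i$ with finitely generated
projective~$\fP_i$.
 Then $\fI_0\tim\fP_i=\fI_0\fP_i$, so
$F_0=\varinjlim_i\fP_i/\fI_0\fP_i$.
 Choose an element of some $\fP_i$ representing $g\in F_0$, and let $y$
be its image in~$\fF$.
 The element $g\in F_0$ is divisible by $z-\lambda$, and this
divisibility holds at some stage of the colimit.
 Hence, for each $\lambda\in\boC$, there are finitely many elements
$s_1,\dotsc,s_{r(\lambda)}\in\fI_0$ such that
\begin{equation} \label{finite-rank}
 y\in(z-\lambda)\fF+s_1\fF+\dotsb+s_{r(\lambda)}\fF.
\end{equation}

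 For every~$n$, write the image of~$y$ in $F_n$ as
$g+\sum_{j=1}^nx_jf_j$, and express each~$f_j$ in terms of
the generators.
 Let $T_n(z)$ be the $n\times n$ matrix whose $(i,j)$ entry is
the coefficient of~$h_i$ in~$f_j$, taken at $x_1=\dotsb=x_n=0$.
 These choices do not involve~$\lambda$.

 Given $\lambda$, take $n>r(\lambda)$, and put
$D=R_n/\bigl((z-\lambda)+(x_1,\dotsc,x_n)^2\bigr)$.
 Let $\epsilon_1,\dotsc,\epsilon_n$ be the basis of $D^n$, and put
$\xi=\sum_{j=1}^nx_j\epsilon_j$.
 There is a homomorphism $\rho\colon F_n\to D^n$ taking $h_j$
to~$\epsilon_j$ for $j\le n$ and to zero for $j>n$, with
$$
 \rho(g)=-e^\lambda\xi,\qquad\rho(g_\lambda)=0,\qquad
 \rho(g_\mu)=\frac{e^\mu-e^\lambda}{\lambda-\mu}\,\xi
 \quad\text{for $\mu\ne\lambda$}.
$$
 We have $\rho(y)=\sum_{i,j}(T_n(\lambda)-e^\lambda\cdot1)_{ij}\,
x_j\epsilon_i$.
 By~\eqref{finite-rank}, this tensor has rank at most $r(\lambda)<n$.
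 Thus every complex number~$\lambda$ is a zero of one of the entire
functions $\det(T_n(z)-e^z\cdot1)$.
 None of these functions vanishes identically, as $e^z$ is
transcendental over $\boC(z)$.
 So they have only countably many zeros altogether, a contradiction.
\end{proof}

\Section{Failure of the Govorov--Lazard Theorem}

 Let $k$~be a field and $\Lambda$ be a set of cardinality~$\aleph_2$.
 The letters $u$, $v$,~$w$ stand for finite subsets of~$\Lambda$.
 Let $B$ be the polynomial ring over~$k$ in the variables $b_{u,v}$,
\ $u\subsetneq v$.
 Let $J\subset B$ be the ideal generated by the elements
$$
 c_{u,v,w}=b_{u,v}b_{v,w}-b_{u,w},\qquad u\subsetneq v\subsetneq w,
$$
and put $A=B/J$.
 The free $A$-modules $Ae_u$ of rank one form a directed diagram with
the transition maps $e_u\longmapsto b_{u,v}e_v$.
 Its colimit $L$ is a flat $A$-module.

 Let $p$~be one more variable, and let $J[[p]]$ denote the set of power
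series with all the coefficients in~$J$.
 Put
$$
 \R=B[p]+J[[p]]\subset B[[p]],\qquad\fI_n=p^nJ[[p]].
$$
 Then $\R$ is a commutative domain, complete and separated in
the topology with the base of ideals~$\fI_n$, and $\R/\fI_0=A[p]$.
 Every $A[p]$-module is an $\R$-contramodule, since a family converging
to zero in $\R$ has only finitely many terms outside of~$\fI_0$.
 Consider the contramodule
$$
 \fF=A[p,p^{-1}]\ot_AL.
$$

\begin{lem} \label{is-flat}
 The\/ $\R$-contramodule\/ $\fF$ is flat.
\end{lem}

\begin{proof}
 Each element of a discrete $\R$-module $\N$ is annihilated by
$p^n\fI_0$ for some~$n$.
 Hence $\N[p^{-1}]$ is an $A[p,p^{-1}]$-module, and
$\N\ocn\fF=\N\ot_\R\fF=\N[p^{-1}]\ot_AL$.
 This is an exact functor of~$\N$.
\end{proof}

 For $\alpha\in\Lambda$, put $a_\alpha=b_{\varnothing,\{\alpha\}}$; so
$e_\varnothing=a_\alpha e_{\{\alpha\}}$ in~$L$.
 For a subset $\Gamma\subset\Lambda$, let $J_\Gamma\subset B$ be
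the ideal generated by the elements $c_{u,v,w}$ with $w\subset\Gamma$.

\begin{lem} \label{specialization}
 For any $\alpha\ne\beta$ in $\Lambda$, there is a $k$-algebra
homomorphism $\theta\colon B\to k[s,t]$ with the following properties.
\par
\textup{(a)} One has $\theta(a_\alpha)=s$ and $\theta(a_\beta)=t$. \par
\textup{(b)} One has $\theta(J_\Gamma)=0$ whenever $\alpha\notin\Gamma$
or $\beta\notin\Gamma$. \par
\textup{(c)} After the substitution $t=s$, the map~$\theta$ induces
a homomorphism $A\to k[s]$, and the element $1\ot e_\varnothing$ is not
divisible by~$s^2$ in $k[s]\ot_AL$.
\end{lem}

\begin{proof}
 Put $\chi(u)=1$ if $u$~meets $\{\alpha,\beta\}$, and $\chi(u)=0$
otherwise.
 Set $\theta(b_{u,v})=1$ if $\chi(u)=\chi(v)$.
 If $\chi(u)\ne\chi(v)$, set $\theta(b_{u,v})=s$ when $\alpha\in v$,
and $\theta(b_{u,v})=t$ when $\alpha\notin v$.
 Part~(a) is clear.
 For $\beta\notin v$ we have $\theta(b_{u,v})=s^{\chi(v)-\chi(u)}$, and
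for $\alpha\notin v$ we have $\theta(b_{u,v})=t^{\chi(v)-\chi(u)}$.
 This proves~(b).

 After setting $t=s$, the first formula holds for all $u\subsetneq v$,
so the whole ideal $J$ is annihilated.
 On the cofinal collection of sets containing~$\alpha$, the transition
maps of the diagram $(k[s]e_u)$ take generators to generators.
 Hence $k[s]\ot_AL$ is freely generated by $1\ot e_{\{\alpha\}}$, while
$1\ot e_\varnothing=s\ot e_{\{\alpha\}}$.
\end{proof}

\begin{thm} \label{main-counterexample}
 The flat\/ $\R$-contramodule\/ $\fF$ is not a direct summand of any
directed colimit of projective\/ $\R$-contramodules.
 In particular, \textup{(GL1)} fails for a complete, separated
commutative domain with a countable base of open ideals.
\end{thm}

\begin{proof}
 Suppose that $\fF$ is a direct summand of
$\fG=\varinjlim_i\fP_i$, where the contramodules $\fP_i$ are projective.
 We have
\begin{equation} \label{reduction}
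 \fG/(\fI_0\tim\fG)=\varinjlim\nolimits_i\fP_i/(\fI_0\tim\fP_i).
\end{equation}
 Choose $y\in\fP_{i_0}$ representing the class of
$e_\varnothing\in\fF\subset\fG$.
 We use the same letter for an element and its images at later stages
of the diagram.
 Since $\fI_0\tim\fF=0$, the composition $\fP_{i_0}\to\fG\to\fF$
takes~$y$ to~$e_\varnothing$.

 Let $\alpha\in\Lambda$.
 As $e_\varnothing$ is divisible by~$a_\alpha$, it follows
from~\eqref{reduction} that there are an index $i_\alpha\ge i_0$ and
an equation
\begin{equation} \label{error-term}
 y=a_\alpha y_\alpha+\sum\nolimits_{j\ge0}r_{\alpha,j}q_{\alpha,j}
 \qquad\text{in $\fP_{i_\alpha}$},
\end{equation}
where the elements $r_{\alpha,j}\in\fI_0=J[[p]]$ converge to zero.
 The series $r_{\alpha,j}$, \,$j\ge0$, have countably many coefficients
in total.
 Hence there is a countable subset $\Gamma(\alpha)\subset\Lambda$ such
that $r_{\alpha,j}\in J_{\Gamma(\alpha)}[[p]]$ for all~$j$.

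 Pick a subset $\Lambda'\subset\Lambda$ of cardinality~$\aleph_1$.
 Since $|\Lambda|=\aleph_2$, there is an element $\beta\in\Lambda$ lying
neither in $\Lambda'$ nor in any $\Gamma(\alpha)$ with
$\alpha\in\Lambda'$.
 Since $\Gamma(\beta)$ is countable, we can then choose
$\alpha\in\Lambda'\setminus\Gamma(\beta)$.
 Thus
$$
 \alpha\ne\beta,\qquad\alpha\notin\Gamma(\beta),\qquad
 \beta\notin\Gamma(\alpha).
$$
 The homomorphism~$\theta$ of Lemma~\ref{specialization} for this pair
annihilates both $J_{\Gamma(\alpha)}$ and~$J_{\Gamma(\beta)}$.

 Choose an index $i\ge i_\alpha$,~$i_\beta$, and let
$\ell\colon\fP_i\to\R$ be any morphism of contramodules.
 The ideal $J_{\Gamma(\alpha)}[[p]]$ is closed in~$\R$.
 So~\eqref{error-term} implies that
$\ell(y)\in a_\alpha\R+J_{\Gamma(\alpha)}[[p]]$, and the same holds
with $\beta$ in place of~$\alpha$.
 Consequently, $\theta$~takes every coefficient of the power series
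$\ell(y)$ into the ideal
$$
 (s)\cap(t)=(st)\subset k[s,t].
$$

 Consider the ring $D=k[s,p]$ as a discrete $\R$-module via
the homomorphism $\R\to A[p]\to k[s,p]$ provided by
Lemma~\ref{specialization}(c).
 We have shown that, for every~$\ell$, the image of $\ell(y)$ in $D$ is
divisible by~$s^2$.
 Present $\fP_i$ as a direct summand of a free contramodule $\R[[X]]$.
 Then $D\ocn\fP_i$ is a direct summand of the $D$-module $D^{(X)}$, and
all the coordinates of $1\ot y$ are divisible by~$s^2$.
 Therefore, $1\ot y\in s^2(D\ocn\fP_i)$.

 It follows that $1\ot e_\varnothing$ is divisible by~$s^2$ in
$D\ocn\fF=(k[s]\ot_AL)[p,p^{-1}]$.
 Comparing the coefficients of~$p^0$, we obtain a contradiction with
Lemma~\ref{specialization}(c).
\end{proof}

\Section{Syzygies of Flat Contramodules}

 From now on, $\R$ is again an arbitrary ring as in Section~1.
 The next lemma is an approximate version of Villamayor's
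criterion~\cite[Theorem~4.23]{Lam}.

\begin{lem} \label{villamayor}
 Let\/ $0\to\fK\to\R[[X]]\to\fF\to0$ be an exact sequence with\/ $\fF$
flat.
 For any $y_1,\dotsc,y_m\in\fK$ and any open right ideal\/ $\fI$, there
is a morphism $\phi\colon\R[[X]]\to\fK$ such that
$y_j-\phi(y_j)\in\fI\tim\fK$ for all~$j$.
\end{lem}

\begin{proof}
 Write $y_j=\sum_xr_{j,x}x$.
 Put $\N=(\R/\fI)^m$ and $b_x=(r_{j,x}+\fI)_{j=1}^m\in\N$.
 Only finitely many elements~$b_x$ are nonzero; let $\N'\subset\N$ be
the submodule that they generate.
 The tuple $(y_j)$ defines an element $y\in\N\ocn\fK$ whose image in
$(\N/\N')\ocn\R[[X]]$ vanishes.
 By Lemma~\ref{flat-basics}(b), it vanishes already in
$(\N/\N')\ocn\fK$.
 Hence $y=\sum_xb_x\ot k_x$ for some elements $k_x\in\fK$, almost all
of them zero.
 Define~$\phi$ by $\phi(x)=k_x$.
\end{proof}

\begin{thm} \label{syzygy-theorem}
 Let\/ $\fK$ be the kernel of an epimorphism from a free contramodule
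onto a flat one.
 Then every morphism $f\colon\fM\to\fK$ from a countably generated
contramodule factors through a countably generated free contramodule.
 Consequently, $\fK$ is an\/ $\aleph_1$-filtered colimit of countably
generated free contramodules.
\end{thm}

\begin{proof}
 Let $\fK\subset\fP=\R[[X]]$, and let $m_0$, $m_1$,~\dots\ generate~$\fM$.
 Put $f_0=f$.
 Given $f_n\colon\fM\to\fK$, use Lemma~\ref{villamayor} to choose
$\phi_n\colon\fP\to\fK$ such that the morphism $f_{n+1}=f_n-\phi_nf_n$
takes $m_0,\dotsc,m_n$ into $\fI_n\tim\fK$.

 Let $m=\sum_jr_jm_j\in\fM$, and let $\fI$ be an open right ideal.
 There is an integer~$j_0$ such that $r_j\in\fI$ for $j>j_0$.
 For all large~$n$, we also have $r_j\fI_n\subset\fI$ for $j\le j_0$.
 Therefore,
\begin{equation} \label{tends-to-zero}
 f_n(m)\in\fI\tim\fK\qquad\text{for all large~$n$}.
\end{equation}
 It follows that the morphism $(f_n)\colon\fM\to\prod_n\fP$ lands in
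the subcontramodule $\coprod_n\fP=\R[[X\times\omega]]$.
 Denote the resulting morphism by $g\colon\fM\to\coprod_n\fP$, and let
$h\colon\coprod_n\fP\to\fK$ have the components~$\phi_n$.
 By~\eqref{tends-to-zero}, for large $N$ we have
$$
 hg(m)\equiv\sum\nolimits_{n<N}\phi_nf_n(m)=f(m)-f_N(m)\equiv f(m)
 \pmod{\fI\tim\fK}.
$$
 This holds for every~$\fI$, so $hg=f$ by Lemma~\ref{flat-basics}(a--b).
 The supports of the elements $g(m_j)$ lie in a countable set
$Y\subset X\times\omega$, and $g$~factors through $\R[[Y]]$.

 Finally, $\fK$ is the colimit of the $\aleph_1$-filtered diagram of all
morphisms into it from $\aleph_1$-presentable
contramodules~\cite[Proposition~1.22]{AR}.
 These contramodules are countably generated.
 By the first assertion, the countably generated free ones form a cofinal
full subcategory of this diagram, which is $\aleph_1$-filtered as well.
\end{proof}

\Section{Flat/Projective and Cotorsion Periodicity}

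\begin{thm} \label{flat-projective-periodicity}
 Let\/ $\R$ be any complete, separated right linear topological ring
with a countable base.
 A complex of flat left\/ $\R$-contramodules\/ $\fF^\bu$ is
contraacyclic if and only if it is pure acyclic.
\end{thm}

\begin{proof}
 ``If'': by Lemma~\ref{contraderived-basics}(b), it suffices to show
that $\Hom^\R(\fP^\bu,\fF^\bu)$ is acyclic when $\fP^\bu$ is a bounded
below complex of countably generated free contramodules.
 Let $\rP^\bu=(\fP^\bu)^\vee$ be the dual complex, which is bounded
above.
 In each $\rP^i$, choose a descending base of open submodules
$(\rV_n^i)_{n\ge0}$.
 Replacing $\rV_n^i$ by $\rV_n^i\cap d^{-1}(\rV_n^{i+1})$, we may assume
that every $\rV_n^\bu$ is a subcomplex.
 Put
$$
 \rU_n^i=
 \begin{cases}
  \rP^i, & i<-n,\\
  \rV_n^i+d(\rP^{i-1}), & i=-n,\\
  \rV_n^i, & i>-n.
 \end{cases}
$$
 The subcomplexes $\rU_n^\bu$ decrease with~$n$ and form a base of open
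submodules in every degree.
 The quotients $\N_n^\bu=\rP^\bu/\rU_n^\bu$ are \emph{bounded} complexes
of discrete modules.
 Since products commute with limits, Lemma~\ref{duality}(b) gives
$$
 \Hom^\R(\fP^\bu,\fF^\bu)\simeq
 \varprojlim\nolimits_n(\N_n^\bu\ocn\fF^\bu).
$$
 Each total complex $\N_n^\bu\ocn\fF^\bu$ is acyclic, by
Lemma~\ref{flat-basics}(c) and the boundedness of~$\N_n^\bu$.
 The transition maps are termwise surjective, so the limit is acyclic.

 ``Only if'': choose a termwise exact sequence of complexes
\begin{equation} \label{contractible-cover}
 0\rarrow\fK^\bu\rarrow\fP^\bu\rarrow\fF^\bu\rarrow0,
\end{equation}
where $\fP^\bu$ is the contractible complex with the terms
$\fP^i=\R[[\fF^i]]\oplus\R[[\fF^{i-1}]]$.
 The functor $\Hom^\R$ from a complex of projectives keeps this sequence
exact, so $\fK^\bu$ is contraacyclic.
 By Lemma~\ref{flat-basics}(b--c), it is enough to prove that
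$\N\ocn\fK^\bu$ is acyclic for every discrete module~$\N$.
 Theorem~\ref{syzygy-theorem} allows us to use Neeman's method of test
complexes~\cite[Section~8]{Neem} for this.

 Let $z\in\N\ocn\fK^0$ be a cocycle (other degrees are treated by
shifting).
 It comes from an element $z'\in\N\ocn\fQ^0$ for some morphism
$\fQ^0\to\fK^0$ from a finitely generated free contramodule.
 The contramodule $\fK^1$ is an $\aleph_1$-filtered colimit of countably
generated free ones, and $\N\ocn{-}$ preserves this colimit.
 So the composition $\fQ^0\to\fK^0\to\fK^1$ factors through a countably
generated free contramodule $\fQ^1$ in such a way that $z'$~vanishes
in $\N\ocn\fQ^1$.
 For $i\ge1$, use Theorem~\ref{syzygy-theorem} to factor the induced
morphism $\coker(\fQ^{i-1}\to\fQ^i)\to\fK^{i+1}$ through a countably
generated free contramodule~$\fQ^{i+1}$.

 With $\fQ^i=0$ for $i<0$, we obtain a morphism of complexes
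$\fQ^\bu\to\fK^\bu$ taking the cocycle~$z'$ to~$z$.
 This morphism is homotopic to zero.
 Hence $z$~is a coboundary.
\end{proof}

\begin{cor} \label{equivalences}
 Every pure acyclic complex of projective\/ $\R$-contramodules is
contractible.
 The inclusions of categories induce triangulated equivalences
$$
 \Hot(\R\Contra_\proj)\simeq\sD(\R\Contra_\fl)\simeq\sD^\bctr(\R\Contra),
$$
where\/ $\sD(\R\Contra_\fl)$ is the quotient of the homotopy category of
flat contramodules by the pure acyclic complexes.
\end{cor}

\begin{proof}
 By the theorem, the identity morphism of a pure acyclic complex of
projectives is homotopic to zero.
 For a complex of flat contramodules, the contraacyclic cone in
Lemma~\ref{contraderived-basics}(a) has flat terms, so it is pure
acyclic.
 Thus the complexes of projectives and the pure acyclic complexes form
a semiorthogonal decomposition of $\Hot(\R\Contra_\fl)$.
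 This gives the first equivalence, and the second one follows from
Lemma~\ref{contraderived-basics}(a).
\end{proof}

 A contramodule $\fC$ is called \emph{cotorsion} if
$\Ext^1(\fF,\fC)=0$ in $\R\Contra$ for all flat contramodules~$\fF$.

\begin{thm} \label{cotorsion-periodicity}
 Let\/ $\R$ be any complete, separated right linear topological ring
with a countable base, and let\/ $\fC^\bu$ be a complex of cotorsion
contramodules. \par
\textup{(a)} The complex\/ $\Hom^\R(\fF^\bu,\fC^\bu)$ is acyclic for
every pure acyclic complex of flat contramodules\/~$\fF^\bu$. \par
\textup{(b)} If\/ $\fC^\bu$ is acyclic, then its contramodules of
cocycles are cotorsion.
\end{thm}

\begin{proof}
 Part~(a): for modules over a discrete ring, this
is~\cite[Theorem~5.3]{BCE}.
 We reduce to that case by passing to the endomorphism ring of
an infinitely generated free contramodule, an idea taken
from~\cite{PS1}.

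 Put $\fE=\R[[\omega]]$, and let $S$ be the opposite ring to
$\Hom^\R(\fE,\fE)$, with no topology.
 The functor $\Psi=\Hom^\R(\fE,{-})$ to left $S$-modules is exact,
preserves $\aleph_1$-filtered colimits, and has a left adjoint $\Delta$
with $\Delta(S)=\fE$.
 Countably generated free contramodules are direct summands of~$\fE$.
 Hence, for every contramodule $\fK$ as in Theorem~\ref{syzygy-theorem},
the $S$-module $\Psi(\fK)$ is flat and the counit
$\Delta\Psi(\fK)\to\fK$ is an isomorphism.

 Let us check that $\Psi(\fC)$ is a cotorsion $S$-module for every
cotorsion contramodule~$\fC$.
 Let $M$ be a flat $S$-module with a free resolution $L_\bu\to M$.
 By the classical Govorov--Lazard theorem, $\Delta(M)$ is a flat
contramodule.
 The functors $\N\ocn\Delta({-})$ and $(\N\ocn\fE)\ot_S{-}$ are
isomorphic, since they preserve colimits and agree on~$S$.
 So Lemma~\ref{flat-basics}(c) shows that $\Delta(L_\bu)\to\Delta(M)$ is
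a projective resolution.
 By adjunction, $\Ext^1_S(M,\Psi(\fC))=\Ext^1(\Delta(M),\fC)=0$.

 Now consider the sequence~\eqref{contractible-cover} for the given
complex~$\fF^\bu$.
 All three complexes are acyclic, so their cocycles form short exact
sequences.
 The cocycles of $\fP^\bu$ are free and those of $\fF^\bu$ are flat.
 Thus Theorem~\ref{syzygy-theorem} applies both to the terms and to
the cocycles of~$\fK^\bu$.
 It follows that $\Psi(\fK^\bu)$ is a pure acyclic complex of flat
$S$-modules, and that the complex
$$
 \Hom^\R(\fK^\bu,\fC^\bu)\simeq\Hom_S(\Psi(\fK^\bu),\Psi(\fC^\bu))
$$
is acyclic.
 As $\Ext^1(\fF^i,\fC^j)=0$, the functor $\Hom^\R({-},\fC^\bu)$
keeps~\eqref{contractible-cover} exact.
 Since $\fP^\bu$ is contractible, part~(a) follows.

 Part~(b): let $\fF$ be a flat contramodule with a projective
resolution~$\fQ^\bu$.
 The augmented complex $\fQ^\bu\to\fF$ is pure acyclic by
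Lemma~\ref{flat-basics}(b).
 The complex $\Hom^\R(\fQ^\bu,\fC^\bu)$ is acyclic because $\fQ^\bu$ is
a bounded above complex of projectives.
 By part~(a), the complex $\Hom^\R(\fF,\fC^\bu)$ is acyclic, too.
 Denoting the cocycles of $\fC^\bu$ by $\mathfrak Z^i$, we see that
the maps $\Hom^\R(\fF,\fC^i)\to\Hom^\R(\fF,\mathfrak Z^{i+1})$ are
surjective.
 Therefore, $\Ext^1(\fF,\mathfrak Z^i)=0$.
\end{proof}

\begin{rem}
 Theorem~\ref{flat-projective-periodicity} contains both
\cite[Theorems~5.1 and~6.1]{Pbc}, where the open ideals are two-sided,
and~\cite[Theorem~11.3]{PS}, where the ring is topologically coherent.
 Theorem~\ref{cotorsion-periodicity} removes the assumption of two-sided
ideals from the cotorsion periodicity theorem of~\cite{Pflcc}.

 The order of deduction in~\cite{PS} can now be reversed.
 Over a topologically right coherent ring, let $\fP^\bu$ be a complex of
projectives that is right orthogonal to the compact objects constructed
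in~\cite[Section~8]{PS}.
 By~\cite[Theorem~8.2]{PS}, the complex $\N\ocn\fP^\bu$ is acyclic for
all coherent $\N$, and hence for all discrete~$\N$.
 Corollary~\ref{equivalences} shows that $\fP^\bu$ is contractible, so
these compact objects generate the contraderived category.

 We do not claim that pseudo-coherence at zero is necessary for~(GL1),
and we have no intrinsic description of the rings for which
(GL1)~holds.
\end{rem}

\end{document}
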